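# Nonscalar Complexity of Multivariate Polynomials: Sharp Asymptotics and a Threshold in the Number of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonscalar complexity of a polynomial is the number of multiplications needed to evaluate it when linear combinations are free. Counting parameters shows that some polynomials of degree $d$ in $m$ variables need about $\binom{m+d}{m}^{1/2}$ multiplications. Known upper bounds approach this count but do not determine the leading constant. We prove that the constant is one whenever $m=o(d^{1/3})$. The upper bound holds for every polynomial over every commutative ring, and the evaluation is exact and division-free. The same square-root law holds for simultaneous evaluation of many polynomials and for dilates of general supports. We also show that the range of $m$ is optimal for circuits of formal degree at most $d$, a class that contains our construction. Within $m=o(d)$, such circuits attain the parameter count if and only if $m=o(d^{1/3})$. They exceed it by a factor of at least $\sqrt{3/2}-o(1)$ when $m/d^{1/3}\to\infty$.

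## 1 Introduction

In many evaluation problems, a product of two computed quantities costs far more than a linear combination. Polynomials of commuting matrices and of homomorphically encrypted data are two examples. The *nonscalar complexity* $L(f)$ counts only the products [2]. Its worst-case value over polynomials of a given degree is

$$\max\{L(f): f\in A[x_1,\dots,x_m],\ \deg f\le d\},$$

where $A$ is the coefficient ring. Such a polynomial has $N=\binom{m+d}{m}$ coefficients, and a circuit with $k$ products has roughly $k^2$ constants. The maximum is therefore at least about $\sqrt N$. This paper asks when that count is the true answer.

For one variable, Paterson and Stockmeyer [8] proved the square-root lower bound and the upper bound $\sqrt{2d}+O(\log d)$. Schemes for matrix polynomials, and the set of polynomials reachable with a fixed number of products, are studied in [5, 9]. When all multiplications are counted the cost is linear in $d$; see [1] for a recent result. For several variables, the lower bound $\Omega(\sqrt N)$ is standard [4], and Lovett [6] proved the upper bound $\sqrt N\,(md)^{O(1)}$. For Boolean functions, Nechiporuk [7] found the sharp value $(1+o(1))2^{m/2}$. Boolean circuits may use the identity $x^2=x$, so that theorem does not apply to formal polynomials.

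These bounds leave the leading constant open. Equality in the parameter count requires both factors of almost every product to be free combinations of almost all earlier products. Each product must therefore encode coefficients of $f$ and also serve as a basis element for later products.

Several variables add a further difficulty. Kronecker substitution turns a multivariate circuit into a univariate one, but not conversely. Moreover, reusing products drives their degrees apart, while most monomials have degree within $O(d/m)$ of $d$. This conflict produces the threshold $m\approx d^{1/3}$.

The paper makes three contributions.

1. We prove an explicit bound, with leading term $\sqrt N$, for any family of polynomials with downward closed supports and $N$ coefficients in total; see Theorem 3.1.
2. We determine the asymptotic worst-case complexity for total degree $d$ and $m=o(d^{1/3})$ variables, including simultaneous evaluation. We do the same for dilates of a fixed support; see Theorem 3.2 and Corollary 3.3.
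3. We show that circuits of formal degree at most $d$ cannot attain the parameter count when $m$ is at least of order $d^{1/3}$ and $m=o(d)$; see Theorem 3.4.

Section 2 fixes the model and records the parameter count. Section 3 states the results, and Section 4 explains the evaluation scheme. Section 5 discusses what remains open. All proofs are in the Supplementary Material.

## 2 Evaluation model, counting benchmark, and supports

Throughout, $A$ is a nonzero commutative ring with identity and $\mathbb N=\{0,1,2,\dots\}$. For $e\in\mathbb N^m$ we write $|e|=e_1+\dots+e_m$. Logarithms are natural.

**Definition 2.1 (Nonscalar complexity).** A circuit with $k$ gates is a sequence $p_1,\dots,p_k$ in which each $p_i$ is the product of two $A$-linear combinations of the *nodes* $1,x_1,\dots,x_m,p_1,\dots,p_{i-1}$. It computes every $A$-linear combination of its nodes. The least number of gates in a circuit computing $f_1,\dots,f_R$ is $L(f_1,\dots,f_R)$.

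**Definition 2.2 (Formal degree).** The constant $1$ has formal degree $0$, and each variable has formal degree $1$. A linear combination has the largest formal degree among the nodes with nonzero coefficient, or $0$ if there are none. A gate has the sum of the formal degrees of its factors. A circuit is *$d$-bounded* if every gate has formal degree at most $d$.

Formal degrees in a single variable are defined in the same way. Their sum is at least the total formal degree.

Let $L_A(m,d,R)$ be the maximum of $L(f_1,\dots,f_R)$ over polynomials of degree at most $d$. Let $L_A^{\mathrm b}(m,d,R)$ be the same maximum when only $d$-bounded circuits are allowed. Clearly $L_A\le L_A^{\mathrm b}$.

### 2.1 Counting benchmark

The following is the classical argument of [8], stated for arbitrary supports.

**Proposition 2.3 (Parameter count).** Let $S_1,\dots,S_R\subset\mathbb N^m$ be finite, and put $N=\sum_r|S_r|$. There are polynomials $f_r$ supported in $S_r$ such that

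$$L(f_1,\dots,f_R)\ge \sqrt N-m-1-R/2 .$$

### 2.2 Supports and cells

A finite set $S\subset\mathbb N^m$ is a *lower set* if $e\in S$ and $e'\le e$ coordinatewise imply $e'\in S$. Fix a vector $\tau=(\tau_1,\dots,\tau_m)$ of positive integers, and let

$$T=\prod_{\nu=1}^m\{0,\dots,\tau_\nu-1\},\qquad b=|T| .$$

Write $\tau\gamma$ for the coordinatewise product. The *cell* $\gamma\in\mathbb N^m$ is the set $\tau\gamma+T$, and the cells partition $\mathbb N^m$.

We call $\gamma$ a cell *of* $S$ if $\tau\gamma\in S$. Given an integer $H\ge1$, such a cell is *interior* if $\tau(\gamma+H\mathbf 1)\in S$, where $\mathbf 1=(1,\dots,1)$. Otherwise it is a *boundary cell*.

## 3 Main results

### 3.1 A finite bound

**Theorem 3.1 (Evaluation on lower sets).** Let $S_1,\dots,S_R$ be lower sets, and put $N=\sum_r|S_r|$. Let $s\ge5$ be prime, set $H=s^{11}18^s$, and choose $\tau$ with $s^2b\ge2\sqrt N$. Let $n_\partial$ be the number of boundary cells, summed over $S_1,\dots,S_R$. Then all polynomials $f_r$ supported in $S_r$ satisfy

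$$L(f_1,\dots,f_R)\le \sqrt N+6sb+2s^2H+m+n_\partial . \tag{1}$$

If every $S_r$ is contained in $\{e:|e|\le d\}$, the circuit can be taken $d$-bounded.

In applications, $b$ is of order $\sqrt N/s^2$ and $s$ grows slowly. The term $6sb$ is then $O(\sqrt N/s)$, and the shape of the supports enters only through $n_\partial$.

### 3.2 Sharp asymptotics

**Theorem 3.2 (Bounded total degree).** There are absolute constants $C$ and $\rho_0$ with the following property. Put

$$N=R\binom{m+d}{m},\qquad \rho=\frac{d}{m^3R^{1/m}} .$$

If $\rho\ge\rho_0$, then for every $A$,

$$\Big(1-\frac{3}{\sqrt\rho}\Big)\sqrt N\le L_A(m,d,R)\le L_A^{\mathrm b}(m,d,R)\le\Big(1+\frac{C}{\log\rho}\Big)\sqrt N .$$

In particular, $L_A(m,d,1)=(1+o(1))\binom{m+d}{m}^{1/2}$ whenever $m=o(d^{1/3})$.

For fixed $m$, the theorem covers every $R=o(d^m)$. Thus the number of polynomials may be any vanishing fraction of the dimension of the space. The square-root law also holds for supports that are not lower sets.

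**Corollary 3.3 (General supports).** Fix a compact set $K\subset[0,\infty)^m$ of positive volume whose boundary has measure zero. As $d\to\infty$, the maximum of $L(f)$ over polynomials supported in $dK\cap\mathbb N^m$ is

$$(1+o(1))\sqrt{\operatorname{vol}(K)\,d^m}.$$

### 3.3 The threshold in the number of variables

For $d$-bounded circuits, the restriction on $m$ in Theorem 3.2 is necessary.

**Theorem 3.4 (Failure of the parameter count).** Let $F$ be a field. Let $d\to\infty$ with $m=o(d)$, and put $N=\binom{m+d}{m}$.

1. If $\liminf m^3/d>0$, then $\liminf L_F^{\mathrm b}(m,d,1)/\sqrt N>1$.
2. If $m^3/d\to\infty$, then $\liminf L_F^{\mathrm b}(m,d,1)/\sqrt N\ge\sqrt{3/2}$.

Together with Theorem 3.2, this shows that within the range $m=o(d)$,

$$L_F^{\mathrm b}(m,d,1)=(1+o(1))\sqrt N\quad\Longleftrightarrow\quad m=o(d^{1/3}).$$

## 4 Computing the circuit

The construction maintains a *dictionary* of computed monic polynomials with prescribed leading monomials. Its basic step uses one gate to form

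$$(u+w+a)(v+c)-uv=vw+va+uc+(w+a)c . \tag{2}$$

Here $a$ and $c$ are free combinations of dictionary elements. The monomials $w\prec u\prec v$ exceed every monomial in the dictionary. These three monomials and the product $uv$ come from small shared tables.

The terms $va$ and $uc$ place two translates of the dictionary in the output. Carrying two blocks of coefficients in one product is the device of Winograd [10] and of Paterson and Stockmeyer [8]. The extra monomial $w$ acts as a marker. It makes $vw$ the leading monomial of (2) for all values of $a$ and $c$. The result can therefore join the dictionary for every input, with no genericity assumption.

The scheme has three parts.

1. Compute the tables and an initial dictionary of $sb$ monomials.
2. In stage $j=1,2,\dots$, use about $sb$ gates of the form (2). Each fixes $2jsb$ coefficients of the target. At the end of the stage, add $sb$ of the results to the dictionary.
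3. Assemble the results and the few remaining coefficients by Horner's rule.

After $J$ stages, about $Jsb$ gates have fixed about $(Jsb)^2$ coefficients. For this count to be valid, the translates of the growing dictionary must pack almost perfectly at every stage. Lemma S.1 provides such a packing. The constants of the circuit solve unitriangular systems, so finding them requires only ring operations.

## 5 Discussion

### 5.1 Origin of the exponent $1/3$

Suppose that $m\ll d$. A factor with about $\sqrt N$ free coefficients must have degree at least of order $\sqrt{md}$. A product of two such factors exceeds each of them in degree by at least that much.

On the other hand, most coefficients of $f$ lie within $O(d/m)$ of the top degree. In a $d$-bounded circuit, a factor affects these coefficients only through nodes whose formal degrees are within $O(d/m)$ of its own. The scales $\sqrt{md}$ and $d/m$ coincide when $m^3=d$.

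### 5.2 Scope

Theorem 3.2 and Corollary 3.3 determine the complexity among all circuits of Definition 2.1. Theorem 3.4 concerns $d$-bounded circuits only. We do not know whether cancellation of terms of degree greater than $d$ can restore the constant one beyond the threshold. We also do not prove that $\sqrt{3/2}$ is attained.

## 6 Conclusions

Parameter counting gives the asymptotic worst-case nonscalar complexity of polynomials of degree $d$ in $o(d^{1/3})$ variables, over every commutative ring. The same construction handles simultaneous evaluation and general supports. For circuits of formal degree at most $d$, the scale $d^{1/3}$ is where the count ceases to be attainable.

---

# Supplementary Material

## S1 Proof of Proposition 2.3

Reducing modulo a maximal ideal, we may assume that $A$ is a field. A circuit with $k$ gates and $R$ outputs is specified by

$$P=\sum_{i=1}^k2(m+i)+R(m+1+k)\le(k+m+1+R/2)^2$$

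constants. The $N$ output coefficients indexed by the sets $S_r$ are polynomial functions of these constants.

If $k$ gates suffice for every tuple, the resulting map $A^P\to A^N$ is onto. For finite $A$, this forces $P\ge N$. For infinite $A$, the inequality $P<N$ would make the coordinates of the map algebraically dependent. A nonzero polynomial would then vanish on all of $A^N$, which is impossible. Hence $P\ge N$. ∎

## S2 Proof of Theorem 3.1

### S2.1 Notation and proof roadmap

Put $X_\nu=x_\nu^{\tau_\nu}$ and $z=X_1$. Every monomial is uniquely of the form $X^\gamma x^t$ with $t\in T$. Let $\prec$ be the lexicographic order that compares the exponent of $x_1$ first, and let $\operatorname{lm}$ denote the leading monomial. Then

$$z^ex^t\prec z^{e'}x^{t'}\qquad\text{whenever } e<e' \text{ and } t,t'\in T. \tag{S.1}$$

Set

$$Q=s^4,\qquad V=s^89^s,\qquad W=2^sV,\qquad \Lambda=\operatorname{lcm}(1,\dots,s).$$

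Thus $H=s^3W$. We have $\Lambda\ge60$, and Hanson's inequality [3] states that $\Lambda<3^s$.

Step 1 constructs a packing of the integers, and Step 2 defines the gates. Step 3 solves for their constants on one run of cells. Step 4 schedules the stages, and Step 5 assembles the outputs and counts the gates.

### S2.2 Step 1: the packing

For $0\le i,j<s$, define

$$\ell_j(i)=i+Q\,(ji\bmod s),\qquad o_j=3^j\Lambda+j .$$

Note that $\ell_j(i)<Q^2$. For $1\le j<s$, define

$$\mu_j=3^{j-1}\Lambda+j,\qquad \sigma_j^+=2\cdot3^{j-1}\Lambda,\qquad \sigma_j^-=\sigma_j^+-j .$$

These integers satisfy

$$o_{j-1}<\mu_j<\sigma_j^-<\sigma_j^+<9^s,\qquad \mu_j+\sigma_j^+=o_j . \tag{S.2}$$

Let $G_j$ be the set of *shifts*

$$g=sg_1+Qsg_2+2jQ^2g_3,\qquad 0\le g_1,g_2\le s^3-2,\quad 0\le g_3<\Big\lfloor\frac{H-W}{2jQ^2}\Big\rfloor .$$

Since $2jQ^2\le W$, we have $0\in G_j\subset[0,H-W)$.

**Lemma S.1 (Packing).** Fix $1\le j<s$. The integers

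$$g+\big(\ell_j(i)+Q^2\sigma\big)+\big(\ell_{j'}(i')+Q^2o_{j'}\big), \tag{S.3}$$

indexed by $g\in G_j$, $0\le i,i'<s$, $0\le j'<j$ and $\sigma\in\{\sigma_j^-,\sigma_j^+\}$, are distinct and lie in $[0,H)$. Their number is

$$2js^2|G_j|\ge(1-4s^{-3})H .$$

*Proof.* By (S.2), each bracket in (S.3) is less than $V$. Since $2V\le W$, the integers lie in $[0,H)$.

Write (S.3) as $e_1+Qe_2+Q^2e_3$, where

$$e_1=sg_1+i+i',\qquad e_2=sg_2+(ji\bmod s)+(j'i'\bmod s),\qquad e_3=2jg_3+\sigma+o_{j'} .$$

Both $e_1$ and $e_2$ are less than $Q$, so the integer determines $e_1,e_2,e_3$.

Because $j$ divides $\Lambda$, we have $e_3\equiv j'\pmod j$, which determines $j'$. The residue of $e_3$ modulo $2j$ then determines $\sigma$, since $\sigma_j^+-\sigma_j^-=j$.

Modulo $s$, the digits $e_1$ and $e_2$ equal $i+i'$ and $ji+j'i'$. As $s$ is prime and $0<j-j'<s$, they determine $i$ and $i'$. Finally, $g$ is recovered by subtraction.

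The number of integers is

$$\Big\lfloor\frac{H-W}{2jQ^2}\Big\rfloor\,2jQ^2(1-s^{-3})^2\ge(H-2W)(1-2s^{-3})\ge(1-4s^{-3})H .\qquad∎$$

### S2.3 Step 2: the dictionary and the gates

A *piece of level $j$* is a family of $sb$ computed polynomials with two properties.

- **(D1)** They are monic, with leading monomials $z^{\ell_j(i)+Q^2o_j}x^t$ for $0\le i<s$ and $t\in T$.
- **(D2)** Their formal degree in each $x_\nu$ is at most $2^jV\tau_\nu$.

The piece of level $0$ consists of the monomials in (D1) themselves.

Suppose that pieces of levels $0,\dots,j-1$ are available, where $1\le j<s$, and let $D_j$ be their union. Put

$$u_i=z^{\ell_j(i)+Q^2\sigma_j^-},\qquad v_i=z^{\ell_j(i)+Q^2\sigma_j^+},\qquad w_t=z^{Q^2\mu_j}x^t .$$

By (S.1) and (S.2),

$$\operatorname{lm}(p)\prec w_t\prec u_i\prec v_i\qquad\text{for all }p\in D_j . \tag{S.4}$$

For $a$ and $c$ in the $A$-span of $D_j$, define

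$$\Gamma_{i,t}(a,c)=(u_i+w_t+a)(v_i+c)-u_iv_i=v_iw_t+v_ia+(u_i+w_t)c+ac . \tag{S.5}$$

This costs one gate once $u_i$, $v_i$, $u_iv_i$ and $w_t$ are tabulated.

**Lemma S.2 (Reuse).** For all $a$ and $c$, the polynomial $\Gamma_{i,t}(a,c)$ is monic with leading monomial $z^{\ell_j(i)+Q^2o_j}x^t$. Its formal degree in each $x_\nu$ is at most $2^jV\tau_\nu$.

*Proof.* By (S.4), every monomial of the last three terms in (S.5) is smaller than $v_iw_t$. By (S.2), $v_iw_t$ is the stated monomial.

The monomials $u_i$, $v_i$ and $w_t$ have degree at most $V\tau_\nu$ in $x_\nu$. By (D2), each factor in (S.5) therefore has formal degree at most $2^{j-1}V\tau_\nu$ in $x_\nu$. ∎

### S2.4 Step 3: solving on one segment

Write $\mathbf e_1=(1,0,\dots,0)$. A *segment* of $S_r$ is a set of cells

$$\{\gamma^0+e\,\mathbf e_1:0\le e<H\}$$

whose *base* $\gamma^0$ is interior and has first coordinate divisible by $H$.

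Distinct segments of $S_r$ are disjoint. Since $S_r$ is a lower set, every cell in a segment is contained in $S_r$, and every interior cell belongs to a segment.

To process a segment at level $j$, assign any marker $t(g)\in T$ to each $g\in G_j$ and form

$$\Phi=\sum_{g\in G_j}z^g\sum_{i=0}^{s-1}\Gamma_{i,t(g)}(a_{g,i},c_{g,i}) . \tag{S.6}$$

Call the cell $\gamma^0+e\,\mathbf e_1$ *covered* if $e$ is one of the integers (S.3).

**Lemma S.3 (Triangular solution).** For every polynomial $f$, the combinations $a_{g,i}$ and $c_{g,i}$ can be chosen so that $f-X^{\gamma^0}\Phi$ has no monomial in a covered cell of the segment.

*Proof.* Let $p\in D_j$. Attach the pivot $z^gv_i\operatorname{lm}(p)$ to the coefficient of $p$ in $a_{g,i}$. Attach the pivot $z^gu_i\operatorname{lm}(p)$ to its coefficient in $c_{g,i}$.

By (D1) and Lemma S.1, these pivots are distinct. After multiplication by $X^{\gamma^0}$, they are exactly the monomials of the covered cells. Write $\xi_\pi$ for the unknown with pivot $\pi$.

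By (S.4) and (S.5),

$$\Phi=\Phi_0+\sum_\pi\xi_\pi\,q_\pi+\sum_{\pi,\pi'}\xi_\pi\xi_{\pi'}\,q_{\pi,\pi'},$$

where $\Phi_0$, $q_\pi$ and $q_{\pi,\pi'}$ do not depend on the unknowns. Each $q_\pi$ is $z^gv_ip$ or $z^g(u_i+w_{t(g)})p$, so it is monic with leading monomial $\pi$. Each nonzero $q_{\pi,\pi'}$ has the form $z^gpp'$, so all its monomials are smaller than both $\pi$ and $\pi'$.

The coefficient of $\pi$ in $\Phi$ is therefore $\xi_\pi$ plus a polynomial in the unknowns with larger pivots. We solve for the unknowns in decreasing order of their pivots. ∎

We also need to locate the other monomials of $X^{\gamma^0}\Phi$. We have $g<H-W$ and $2^jV\le W/2$. By Lemma S.2, $\Phi$ has degree less than $H\tau_\nu$ in each $x_\nu$. Hence $X^{\gamma^0}\Phi$ is supported in cells $\gamma$ with

$$\gamma^0_\nu\le\gamma_\nu<\gamma^0_\nu+H\qquad(1\le\nu\le m). \tag{S.7}$$

These cells are contained in $S_r$, because $\gamma^0$ is interior.

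### S2.5 Step 4: scheduling the stages

List the segments of $S_1$, then those of $S_2$, and so on. Within each $S_r$, order them by nondecreasing $\gamma^0_2+\dots+\gamma^0_m$. By (S.7), the polynomial attached to a segment has no monomial in an earlier segment of the same $S_r$.

Process the segments in this order. For a segment of $S_r$, apply Lemma S.3 to the current remainder of $f_r$, and subtract $X^{\gamma^0}\Phi$. Covered cells that have been cleared stay cleared. The final remainder is supported in $S_r$ and has monomials only in uncovered cells.

Stage $j$ processes consecutive segments at level $j$. It stops when it has used at least $b$ shifts or when no segments remain. It therefore uses fewer than $b+H$ shifts.

Assign markers cyclically through $T$ during a stage. If the stage uses at least $b$ shifts, then every marker occurs. Keeping one $\Gamma_{i,t}$ for each pair $(i,t)$ gives a piece of level $j$, by Lemma S.2. The next stage can then begin.

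Suppose that segments remain after stage $j-1$. The completed stages have covered at least

$$\sum_{l<j}2ls^2b=j(j-1)s^2b$$

cells, each containing $b$ monomials of its $S_r$. Thus $j(j-1)s^2b^2\le N$, and

$$j\le1+\frac{\sqrt N}{sb}\le1+\frac s2\le s-1 . \tag{S.8}$$

So the construction never leaves the range $j<s$. The total number $J$ of stages satisfies (S.8). Each shift uses $s$ gates of the form (S.5), so the number of these gates is at most

$$Js(b+H)\le\sqrt N+sb+s^2H . \tag{S.9}$$

### S2.6 Step 5: assembly and gate count

The monomials $x^t$ for $t\in T$, the $X_\nu$, and the powers $z^e$ for $e\le H$ cost at most $b+m+H$ gates. These powers include all $u_i$, $v_i$ and $u_iv_i$. The piece of level $0$ and the markers cost at most $sb+Jb\le2sb$ further gates.

Call a cell of $S_r$ *active* if it is of one of three kinds:

- a cell $\gamma^0+g\,\mathbf e_1$, where $g$ is a shift used on the segment with base $\gamma^0$;
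- an uncovered cell of a segment;
- a boundary cell.

Segments contain at most $N/b\le s^4b/4$ cells in total. By Lemma S.1, at most $sb$ of these are uncovered. The total number of active cells is thus at most

$$s(b+H)+sb+n_\partial . \tag{S.10}$$

Every uncovered cell is active. Step 4 therefore gives

$$f_r=\sum_{\gamma\text{ active}}X^\gamma P_\gamma ,$$

where each $P_\gamma$ is a linear combination of polynomials already computed. It consists of an inner sum from (S.6), a combination of monomials $x^t$ with $\tau\gamma+t\in S_r$, or both.

Every cell of $S_r$ whose first coordinate is divisible by $H$ is active. Indeed, it is either a boundary cell or a base, and $0\in G_j$.

Give each nonzero active cell $\gamma$ a parent. If $\gamma_1>0$, take the nearest active cell of the form $\gamma-e\,\mathbf e_1$ with $e\ge1$; then $e\le H$. If $\gamma_1=0$, decrease the first nonzero coordinate by one. This defines a tree rooted at $0$, and the monomial $X^{\gamma-\operatorname{parent}(\gamma)}$ is always tabulated. The recursion

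$$Y_\gamma=P_\gamma+\sum_{\gamma'\text{ child of }\gamma}X^{\gamma'-\gamma}Y_{\gamma'}$$

computes $Y_0=f_r$ with one gate per edge.

Adding the costs of the tables, (S.9) and (S.10) gives at most

$$\sqrt N+5sb+b+(s^2+s+1)H+m+n_\partial$$

gates, which proves (1).

Finally, suppose that $S_r\subset\{e:|e|\le d\}$. Each $P_\gamma$ has formal degree at most $d-|\tau\gamma|$. For the monomials $x^t$, this follows from $\tau\gamma+t\in S_r$. For the inner sums of (S.6), it follows from Lemma S.2, the bound $g<H-W$, and $|\tau\gamma^0|+H|\tau|\le d$.

By induction on the tree, $Y_\gamma$ satisfies the same bound. Deleting the gates on which no output depends leaves a $d$-bounded circuit. ∎

## S3 Proofs of the asymptotic formulas

Both proofs choose the box in the same way. Suppose that $2\sqrt N/s^2\ge1$. Start from $\tau=\mathbf 1$ and increase the coordinates by one in cyclic order, stopping as soon as $b\ge2\sqrt N/s^2$. Each step at most doubles $b$, and the coordinates differ by at most one. Hence

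$$\frac{2\sqrt N}{s^2}\le b\le\frac{4\sqrt N}{s^2},\qquad \tfrac12b^{1/m}\le\tau_\nu\le2b^{1/m}. \tag{S.11}$$

### S3.1 Proof of Theorem 3.2

We have $N\ge d\ge m^3\rho$ and $\binom{m+d}{m}\ge(d/m)^m\ge R\rho$. Consequently, each of $1$, $m$ and $R$ is at most $\sqrt{N/\rho}$. The lower bound now follows from Proposition 2.3.

For large $\rho$, Bertrand's postulate gives a prime $s\ge5$ with

$$\tfrac1{40}\log\rho\le s\le\tfrac1{20}\log\rho .$$

Then $s^2H=s^{13}18^s\le\rho^{1/4}$ once $\rho$ is large. Choose $\tau$ as in (S.11). Since $m\le d$,

$$N^{1/m}\le R^{1/m}\,\frac{2\mathrm e\,d}{m}=\frac{2\mathrm e\,d^2}{m^4\rho},\qquad\text{so}\qquad |\tau|\le2mN^{1/(2m)}\le\frac{5d}{m\sqrt\rho}.$$

In particular, $H|\tau|\le d$ for large $\rho$.

Every monomial in a boundary cell has degree in $(d-H|\tau|,\ d+|\tau|]$. For integers $0\le h\le d$,

$$\frac{\binom{m+d+h}{m}}{\binom{m+d}{m}}\le \exp(mh/d),\qquad \frac{\binom{m+d-h}{m}}{\binom{m+d}{m}}\ge1-\frac{mh}{d}.$$

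It follows that

$$b\,n_\partial\le N\Big(\exp(5/\sqrt\rho)-1+\frac{5H}{\sqrt\rho}\Big)\le\frac{6HN}{\sqrt\rho},$$

and therefore $n_\partial\le3s^2H\sqrt{N/\rho}$. Theorem 3.1 gives

$$L_A^{\mathrm b}(m,d,R)\le\sqrt N\Big(1+\frac{24}{s}+\frac{6s^2H}{\sqrt\rho}\Big)\le\sqrt N\Big(1+\frac{960}{\log\rho}+6\rho^{-1/4}\Big).\qquad∎$$

### S3.2 Proof of Corollary 3.3

The set $dK\cap\mathbb N^m$ has $(\operatorname{vol}(K)+o(1))d^m$ points. Proposition 2.3 gives the lower bound.

Fix $\varepsilon>0$ and a prime $s\ge5$, and put $h=\lceil\varepsilon d\rceil$. Let $R$ be the number of grid cubes $h(\gamma+[0,1)^m)$ that meet $dK$. For large $d$, the number $R$ is bounded, and

$$N:=Rh^m\le(\operatorname{vol}(K)+\eta(\varepsilon))\,d^m ,$$

where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.

Write $f=\sum_\gamma x^{h\gamma}f_\gamma$, where each of the $R$ polynomials $f_\gamma$ is supported in the lower set $\{0,\dots,h-1\}^m$. By repeated squaring, $f$ is obtained from the $f_\gamma$ with $O(\log d)$ gates.

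Apply Theorem 3.1 to the $f_\gamma$, with $\tau$ as in (S.11). Each $\tau_\nu$ is of order $\sqrt d$, so $n_\partial=O(d^{(m-1)/2})$. Hence, uniformly in $f$,

$$L(f)\le(1+24/s+o(1))\sqrt{(\operatorname{vol}(K)+\eta(\varepsilon))\,d^m}.$$

Let $s\to\infty$ and $\varepsilon\to0$. ∎

## S4 Proof of Theorem 3.4

Suppose that $k$ gates suffice for $d$-bounded computation of every polynomial of degree at most $d$. We may assume that $k\le2\sqrt N$, since otherwise the claimed bounds hold. Fix $\lambda\ge1$ and set

$$\theta=\lceil\lambda d/m\rceil,\qquad h=\lfloor\sqrt{md}/10\rfloor,\qquad B=\binom{m+h}{m}.$$

In both parts of the theorem, $m\to\infty$ and $d/m\to\infty$. For large $d$ we therefore have

$$m+1\le B\le\big(\mathrm e(1+h/m)\big)^m\le\Big(\tfrac12\sqrt{d/m}\Big)^m\le2^{-m}\sqrt N, \tag{S.12}$$

and

$$\theta/h\le40\lambda\sqrt{d/m^3}. \tag{S.13}$$

The fraction of monomials of degree less than $d-\theta$ is

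$$\prod_{i=1}^m\Big(1-\frac{\theta+1}{d+i}\Big)\le \mathrm e^{-\lambda/2}. \tag{S.14}$$

### S4.1 Step 1: the parameters that affect the top degrees

Let $\alpha_i$ and $\beta_i$ be the formal degrees of the two factors of gate $i$, and put $\delta_i=\alpha_i+\beta_i$. A gate uses only gates of no larger formal degree. After a stable sort, we may thus assume that $\delta_1\le\dots\le\delta_k\le d$.

Call $(\alpha_i,\beta_i)_{i\le k}$ the *type* of the circuit. There are at most $(d+1)^{2k}$ types.

The *head* of a factor or node of formal degree $\alpha$ is the sum of its homogeneous components of degree at least $\alpha-\theta$. For the output we use $\alpha=d$.

The head of a gate is a polynomial function of the heads of its factors. The head of a factor of formal degree $\alpha$ is a polynomial function of the coefficients and heads of the nodes with formal degree in $[\alpha-\theta,\alpha]$.

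Call a factor *large* if its formal degree exceeds $h$. We describe the head of each factor by parameters as follows.

- For a factor that is not large, use all its monomial coefficients. There are at most $B$ of them.
- For a large factor of formal degree $\alpha$, use its $m+1\le B$ coefficients on $1,x_1,\dots,x_m$. Also use its coefficients on the earlier gates $l$ with $\delta_l\in[\alpha-\theta,\alpha]$.

Let $n_i$ be the number of gate coefficients counted for the large factors of gate $i$, and put $U_i=n_1+\dots+n_i$. These numbers depend only on the type. The output contributes at most $k+B$ further parameters.

For each type, the head of the output therefore lies in the image of a polynomial map with at most $U_k+2kB+k+B$ parameters. By (S.12), this number is $U_k+o(N)$.

These images must cover the space of all heads, whose dimension is at least $(1-\mathrm e^{-\lambda/2})N$ by (S.14). Over an infinite field, finitely many hypersurfaces cannot cover that space, so the argument of Section S1 applies. Over a finite field, we count points. The number of types then adds at most $2k\log_2(d+1)=o(N)$ to the parameter count. In either case,

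$$(1-\mathrm e^{-\lambda/2})N\le\max_{\text{types}}U_k+o(N). \tag{S.15}$$

To bound $U_k$, define

$$\omega_i=\#\{l\le i:\delta_l\ge\delta_i-\theta\},\qquad M_i=\max_{l\le i}\omega_l,\qquad M_0=0 .$$

Thus $M_i$ is the largest number of the first $i$ gates whose formal degrees lie in one interval of length $\theta$. In particular, $M_i\le M_{i-1}+1$. Each large factor of gate $i$ contributes at most $M_{i-1}$ to $n_i$.

### S4.2 Step 2: proof of part 1

Put $\kappa=\lceil\theta/h\rceil$. We claim that

$$U_k\le\Big(1-\frac1{32\kappa}\Big)k^2+k . \tag{S.16}$$

If $M_k\le k/4$, then $U_k\le2kM_k\le k^2/2$, and the claim holds.

Otherwise, call a pair $l<i$ *close* if $\delta_i-\delta_l\le h$. Every pair is counted at most twice in $U_k$, and a close pair is counted at most once. Indeed, if both factors of gate $i$ are large, then both have formal degree less than $\delta_i-h$, so neither counts gate $l$.

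Some $M_k$ gates have formal degrees in an interval of length $\theta$. Split this interval into $\kappa$ intervals of length at most $h$. By the Cauchy–Schwarz inequality, the number of close pairs is at least

$$\frac{M_k^2}{2\kappa}-\frac{M_k}2\ge\frac{k^2}{32\kappa}-k .$$

This proves (S.16).

By (S.13) and the hypothesis, $\kappa\le C_0\lambda$ for large $d$, where $C_0$ does not depend on $\lambda$. Choose $\lambda$ so that $\mathrm e^{-\lambda/2}<1/(32C_0\lambda)$. Then (S.15) and (S.16) give

$$\liminf\frac{k^2}{N}\ge\frac{1-\mathrm e^{-\lambda/2}}{1-1/(32C_0\lambda)}>1 .$$

### S4.3 Step 3: proof of part 2

Now (S.13) gives $\theta\le h$ for large $d$. We prove by induction that

$$U_i\le2iM_i-\tfrac32M_i^2 . \tag{S.17}$$

The case $i=0$ is trivial. If $M_i=M_{i-1}$, the inductive step follows from $n_i\le2M_{i-1}$.

Otherwise, put $M=M_i=\omega_i$, $i_0=i-M$ and $M'=M_{i_0}$. Then $M'\le\min(M,i_0)$. The gates $i_0+1,\dots,i$ have formal degrees in $[\delta_i-\theta,\delta_i]$.

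Consider gate $l=i_0+1+r$ with $0\le r<M$. If both its factors are large, each has formal degree less than $\delta_l-h\le\delta_i-\theta$. They count only gates among the first $i_0$, so $n_l\le2M'$. If at most one factor is large, then $n_l\le M_{l-1}\le M'+r$.

In both cases $n_l\le M'+\max(M',r)$. Summing over $r$ gives

$$U_i-U_{i_0}\le MM'+\tfrac12\big(M^2+M'^2\big).$$

Using (S.17) at $i_0$, we obtain

$$2iM-\tfrac32M^2-U_i\ge(2i_0-M')(M-M')\ge0 ,$$

which completes the induction.

Maximizing the right side of (S.17) over $M_k$ gives $U_k\le\frac23k^2$. By (S.15),

$$\liminf k^2/N\ge\tfrac32(1-\mathrm e^{-\lambda/2}).$$

Letting $\lambda\to\infty$ finishes the proof. ∎
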